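\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\As}{\mathit{As}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\Perm}{\mathit{Perm}}
\newcommand{\Dend}{\mathit{Dend}}
\newcommand{\Zinb}{\mathit{Zinb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\grt}{\mathfrak{grt}}
\DeclareMathOperator{\Su}{Su}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Splitting of the little discs operads]{On the Splitting of the Little Discs Operads and the Dendriform Grothendieck--Teichm\"uller Group}
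\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loday asked for operads $D_n$ that lead from dendriform algebras to Zinbiel algebras as the little discs operads $E_n$ lead from associative algebras to commutative algebras. His aim was a dendriform Grothendieck--Teichm\"uller group. We solve this problem in characteristic zero. The operad $D_n$ is the derived splitting of $E_n$, and among operads under $E_n$ it is determined by its homology. Our main theorem is that splitting, iterated any number of times, changes neither the deformation complex of $E_m\to E_n$ nor the space of morphisms from $E_m$ to $E_n$ over $E_\infty$. It follows that the dendriform Grothendieck--Teichm\"uller group is the classical one, that $D_m\to D_n$ is formal over the reals exactly when $n-m\neq 1$, and that all square powers of the dendriform operad are homotopically rigid.
\end{abstract}

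\maketitle

\section{Introduction}

A dendriform algebra, in the sense of Loday~\cite{Lo1}, carries two products whose sum is associative. Its commutative counterpart is the Zinbiel algebra. Repeating the passage from one product to two gives the quadri-algebra~\cite{AL} and the octo-algebra~\cite{Le}. Ebrahimi-Fard and Guo~\cite{EG} recognized these structures as powers of the dendriform operad for a product of regular operads, and explained uniformly how Rota-Baxter operators produce them. The splitting of operations was later identified with the Manin black product by the pre-Lie operad~\cite{Va,BBGN} and was extended to operations of any arity~\cite{PBG}.

Between associativity and commutativity lies the sequence of the little discs operads
$$\As\simeq E_1\to E_2\to\cdots\to E_\infty\simeq \Com.$$
Its homotopy theory is very rich. The homotopy derivations of $E_2$ form the Grothendieck--Teichm\"uller Lie algebra~\cite{Wi}, and the deformations of $E_m\to E_n$ are governed by the graph complexes of embedding calculus~\cite{AT,TW}. In his list of open problems, Loday~\cite[\S 9]{Lo2} asked for a similar sequence $D_n$ between $\Dend$ and $\Zinb$, and suggested that $D_2$ could lead to a dendriform version of the Grothendieck--Teichm\"uller group.

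There are two parts to this problem. The first is to find the operads. A candidate is obtained by splitting a cofibrant model of $E_n$, and we prove that, under $E_n$, it is the only operad with the expected homology. The second is to find their symmetries. This is not a formal matter, since splitting replaces each $k$-ary generator by $k$ generators and in general creates new automorphisms, as it already does for a free operad. The purpose of this paper is to show that it creates nothing new along the little discs sequence: for all $m\leq n$, the deformation complex and the space of morphisms from $D_m$ to $D_n$ over $D_\infty$ are those from $E_m$ to $E_n$ over $E_\infty$. The same holds for every iterate of the splitting, hence for the sequences that start at the quadri- and octo-algebras.

The closest earlier result that we know is the theorem of Dotsenko and Khoroshkin~\cite{DK} that the deformation complex of the pre-Lie operad, the splitting of $\Lie$, is acyclic. Their proof uses the combinatorics of rooted trees. The complexes considered here contain graph complexes whose homology is unknown, so we compare them without computing either side. Dotsenko and Tamaroff~\cite{DT} proved that Aguiar's pre-Poisson operad~\cite{Ag} is Koszul, and observed that their method applies to its graded versions. This identifies the homology of $D_n$, for which we include a different proof.

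The paper is organized as follows. In \S\ref{sec:def} we recall the splitting and define $D_n$ and its higher powers. In \S\ref{sec:hom} we compute the homology of $D_n$. The main work is in \S\ref{sec:comp}, where we prove a general comparison theorem for deformation complexes (Theorem~\ref{thm:comp}). The idea, modelled on iterated integrals~\cite{Ch}, is to build the split operad from the original one by adjoining primitives in stages, and to show that no stage contributes to the deformation complex. In \S\ref{sec:main} we deduce the main theorem (Theorem~\ref{thm:main}) and the uniqueness of $D_n$ (Theorem~\ref{thm:unique}), and give the applications.

\section{Splitting of differential graded operads}
\label{sec:def}

\subsection{Definitions}
The ground field $\bfk$ has characteristic zero. Complexes are homologically graded and Koszul signs are suppressed. We refer to~\cite{LV} for general facts on operads. An {\bf $S$-module} is a sequence $F(k)$, $k\geq 0$, of complexes with $S_k$-actions. It is of {\bf finite type} if each $F(k)$ is finite dimensional. Let $I$ be the $S$-module $\bfk$ in arity one. We write $\circ$ for the composition product, $\ot$ for the aritywise tensor product, and
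$$(F\cdot F')(k)=\bigoplus_{i+j=k}\mathrm{Ind}_{S_i\times S_j}^{S_k}F(i)\ot F'(j).$$
Powers $F^j$, and algebras in $S$-modules, refer to the last product.

All operads and cooperads are differential graded. Unless they are called unital, they are {\bf reduced}: they are $0$ in arity zero and $\bfk$ in arity one. Operads form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections~\cite{Hi}. Cobar constructions $\Omega C$ are cofibrant. We write $B$ for the bar construction and $P^\vee$ for the Koszul dual cooperad of a quadratic operad $P$.

The following is the construction of~\cite{BBGN,PBG}.

\begin{defn}
The {\bf splitting} $\Su O$ of an operad $O$ is generated by $k$-ary operations $p_i$, for $p\in O(k)$ and $1\leq i\leq k$, which are linear in $p$ and equivariant in $(p,i)$. They satisfy $\id_1=\id$, $d(p_i)=(dp)_i$ and
\begin{equation}
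(p\circ_j q)_i=\begin{cases}
p_j\circ_j q_l &\text{if the $i$-th input is the $l$-th input of $q$,}\\
p_l\circ_j \sigma(q)&\text{if the $i$-th input is the $l$-th input of $p$.}
\end{cases}
\label{eq:su}
\end{equation}
Here $\sigma(q)=\sum_l q_l$.
\end{defn}

Recall that $\Perm(k)$ has a basis $u_1,\dots,u_k$, where $u_i$ marks the $i$-th input. In $u_a\circ_j u_b$ the mark is that of $u_b$ if $a=j$, and that of $u_a$ otherwise. Eq.~(\ref{eq:su}) says exactly that
$$\eta:O\to \Perm\ot \Su O,\qquad p\mapsto \sum_i u_i\ot p_i,$$
is a morphism of operads. For any operad $D$, forgetting the mark is a morphism $\varepsilon:\Perm\ot D\to D$. Thus $\sigma=\varepsilon\eta:O\to\Su O$ is a morphism.

The {\bf deformation complex} of a morphism $f:\Omega C\to D$ is the convolution Lie algebra
$$\Def(f)=\prod_{k\geq 1}\Hom_{S_k}(C(k),D(k)),$$
with the differential twisted by the Maurer--Cartan element $f$.

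\subsection{Basic properties}

\begin{lemma}
The functor $\Su$ is left adjoint to $\Perm\ot-$ and preserves quasi-isomorphisms between cofibrant operads. Further, $\Su\Omega C=\Omega(\Perm^*\ot C)$, and $\Def(\Su f)=\Def(\eta f)$ for every $f:\Omega C\to D$.
\label{lem:adj}
\end{lemma}
\begin{proof}
The adjunction restates the definition. The right adjoint preserves surjections and quasi-isomorphisms, so $\Su$ is a left Quillen functor. The rest follows from the natural isomorphism of convolution Lie algebras $\Hom_S(\Perm^*\ot C,D')=\Hom_S(C,\Perm\ot D')$, valid for every operad $D'$.
\end{proof}

Composition with $\eta$ therefore gives a morphism of dg Lie algebras
\begin{equation}
\Def(f)\to\Def(\Su f).
\label{eq:comp}
\end{equation}

For an $O$-algebra $G$, let $U(G)=U_O(G)$ be its enveloping algebra, so that the free $G$-module on $V$ is $U(G)\cdot V$. A $\Su O$-algebra $G$ is an $O$-algebra through $\sigma$. By Eq.~(\ref{eq:su}) it is also a module over this $O$-algebra, in which $p$ acts by $p_i$ when the module element is in the $i$-th place. We denote this module by $G^\rho$. The identity map $G\to G^\rho$ is a derivation. For $O=\Lie$, the first part of the next lemma is due to Chapoton and Livernet~\cite{CL}.

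\begin{lemma}
\begin{enumerate}
\item Let $G=\Su O\circ V$ be a free $\Su O$-algebra. Then the module map $\varphi:U_O(G)\cdot V\to G^\rho$ is an isomorphism.
\item Let $O$ be the cobar construction of a cooperad with zero differential. Let $G\to G'$ be a morphism of $O$-algebras in $S$-modules, both zero in arity zero. If it is a quasi-isomorphism in arities $<k$, then so is $U(G)\to U(G')$.
\end{enumerate}
\label{lem:free}
\end{lemma}
\begin{proof}
(1). On $M=U(G)\cdot V$ define
$$p_i(y_1,\dots,y_k)=p(\varphi y_1,\dots,y_i,\dots,\varphi y_k),$$
using the module structure. Since $\varphi$ is a module map, it commutes with every $p_i$. It follows that the module axioms for $M$ give Eq.~(\ref{eq:su}). So $\varphi$ is a morphism of $\Su O$-algebras, and the inclusion of $V$ extends to a morphism $\psi:G\to M$ with $\varphi\psi=\id$. Then
$$\psi(p_i(g_1,\dots,g_k))=p(g_1,\dots,\psi g_i,\dots,g_k),$$
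so $\psi:G^\rho\to M$ is a module map. The module map $\psi\varphi$ fixes $V$ and hence is the identity.

(2). Let $X$ be the generators of $O$. Without its differential, $U(G)$ is the tensor algebra on $\bigoplus_{l\geq1}X(l+1)\ot_{S_l}G^l$. Filter it by the number of factors $G$ minus the number of factors $X$. The filtration is finite in each arity and is strictly lowered by the differential of $O$. Only the differential of $G$ remains on the associated graded, and the K\"unneth formula applies.
\end{proof}

\subsection{Examples}
\label{ss:ex}

\noindent 1. (Dendriform powers) We have $\Su\As=\Dend$ and $\Su\Com=\Zinb$. The iterate $\Su^r\As$ is the square power $\Dend^{\square r}$ of~\cite{EG}; see~\cite{Va,BBGN}. For $r=2$ and $r=3$ it governs the quadri-algebras and the octo-algebras.

\smallskip\noindent 2. (Pre-Poisson algebras) Let $P_1=\As$ and $P_\infty=\Com$. For $2\leq n<\infty$ let $P_n$ be the operad of Poisson algebras with a bracket of degree $n-1$. Then $\Su P_n$ is a graded version of the pre-Poisson operad of~\cite{Ag}. It has a Zinbiel product and a pre-Lie product of degree $n-1$.

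Each $P_n$ is Koszul, with minimal model $O_n=\Omega P_n^\vee$. These operads and their splittings are graded by the {\bf weight}, the number of brackets. For $2\leq n<\infty$, a generator of $O_n$ of arity $k$ and weight $w$ has degree $k-2+(n-1)w$, and the weight zero part of $O_n$ is $O_\infty$. For $n=1$ and $n=\infty$ all weights are zero and the generators of arity $k$ have degree $k-2$.

\smallskip\noindent 3. (Dendriform discs) Let $E_n$ be the operad of chains on the Fulton--MacPherson model of the little $n$-discs, and let $E_\infty$ be the union of the $E_n$. We define the {\bf dendriform discs operads} and their powers by
$$D_n=\Su(\Omega BE_n),\qquad D_n^{(r)}=\Su^r(\Omega BE_n),\qquad 1\leq n\leq\infty,\ r\geq0.$$
Thus $D_n^{(0)}$ is a cofibrant model of $E_n$, and $\sigma$ maps it to $D_n$. The operad $E_n$ has homology $P_n$ and is formal~\cite{Ta,Ko,LaV,FW}. Hence $D_n^{(r)}\simeq\Su^rO_n$ by Lemma~\ref{lem:adj}.

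\smallskip\noindent 4. (Rota-Baxter operators) Let $R$ be a chain map on an $E_n$-algebra such that
$$p(Rx_1,\dots,Rx_k)=R\sum_i p(Rx_1,\dots,x_i,\dots,Rx_k)$$
for all $p$. As in~\cite{EG,PBG}, the terms of the sum define a $D_n$-algebra, and $r$ commuting operators define a $D_n^{(r)}$-algebra. For instance, the polynomials in $r$ variables with coefficients in any $E_n$-algebra form a $D_n^{(r)}$-algebra under partial integration.

\begin{prop}
We have $D_1^{(r)}\simeq\Dend^{\square r}$, and in particular $D_1\simeq\Dend$. The colimit of $D_1\to D_2\to\cdots$ is $D_\infty$, and $D_\infty\simeq\Zinb$.
\label{pp:ends}
\end{prop}
\begin{proof}
The operads $\Dend^{\square r}$ and $\Zinb$ are Koszul, with dual operads $\Perm^{\ot r}\ot\As$ and $\Perm\ot\Lie$~\cite{Lo1,Vt,Va,LV}. By Lemma~\ref{lem:adj}, $\Su^rO_1$ and $\Su O_\infty$ are their Koszul resolutions. The functors $B$, $\Omega$ and $\Su$ commute with filtered colimits.
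\end{proof}

\section{Homology of the dendriform discs operads}
\label{sec:hom}

The first assertion below is the Koszul property of $\Su P_n$, for which see~\cite{DT}. Our proof also gives the Betti numbers.

\begin{prop}
Let $2\leq n<\infty$. The map $\Su O_n\to\Su P_n$ is a quasi-isomorphism. So $D_n$ is formal with homology $\Su P_n$. Further,
$$\sum_d \dim H_d(D_n(k))\,t^d=\prod_{j=2}^k\big(j+k\,t^{n-1}\big).$$
\label{pp:hom}
\end{prop}
\begin{proof}
Write $O=O_n$ and $P=P_n$. Regard $G=\Su O$ as the free $\Su O$-algebra on $I$, and put $H=H(G)$ and $H_+=\bfk\oplus H$. Call an element {\bf pure} if its degree is $n-1$ times its weight. The pure part of $G$ is freely generated by the binary generators, and its boundaries are generated by the split relations of $P$. So the pure part of $H$ is $\Su P$. We prove by induction on $k$ that, in arities $\leq k$, $H$ is pure and is a free Zinbiel algebra.

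Suppose this holds in arities $<k$. A free Zinbiel algebra is a shuffle algebra, hence is free as a commutative algebra. So $H_+=\Sym(L)$ in arities $<k$, with $L$ pure. Take a quasi-free resolution $\tilde G=(O\circ W,d)$ of the $O$-algebra $G$ with $W(0)=0$, and let $Q=(P\circ W,d)$. Filtering by the number of factors $W$ shows that $\tilde G\to Q$ and $U_O(\tilde G)\to U_P(Q)$ are quasi-isomorphisms. So is $U_O(\tilde G)\to U_O(G)$, by Lemma~\ref{lem:free}(2).

Filter $U_P(Q)$ by the number of operators $[x,-]$. As a graded algebra, $Q_+$ is the symmetric algebra on a free shifted Lie algebra. So the Poincar\'e--Birkhoff--Witt theorem gives
$$\mathrm{gr}\,U_P(Q)=\Sym_{Q_+}\big(\Omega^1_{Q_+}\langle1\rangle\big),$$
where $\Omega^1$ denotes K\"ahler differentials and $\langle1\rangle$ raises the weight by $1$ and the degree by $n-1$. Representing $L$ by cycles gives a map $\Sym(L)\to Q_+$ of cofibrant commutative algebras which is a quasi-isomorphism in arities $<k$. In these arities the homology of $\mathrm{gr}\,U_P(Q)$ is therefore $H_+\cdot\Sym(L\langle1\rangle)$. It is pure, so the spectral sequence degenerates, and $H(U_O(G))$ is the free $H_+$-module on $\Sym(L\langle1\rangle)$.

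By Lemma~\ref{lem:free}(1), in arities $\leq k$ the homology $H$ is pure, and under the Zinbiel product it is the free $H_+$-module on $X=\Sym(L\langle1\rangle)\cdot I$. By the same lemma for $\Com$, the Zinbiel morphism $\Zinb\circ X\to H$ is the induced map $(\Zinb\circ X)_+\cdot X\to H_+\cdot X$. As $X(0)=0$, induction on the arity shows that it is bijective in arities $\leq k$. This completes the induction.

Let $g$ and $\ell$ be the exponential generating series of $H$ and $L$ in a variable $z$, with $q$ recording the weight. Then $1+g=e^\ell$, and $g=(1+g)e^{q\ell}z=z(1+g)^{1+q}$. By Lagrange inversion the coefficient of $z^k/k!$ in $g$ is
$$(k-1)!\binom{(1+q)k}{k-1}=\prod_{j=2}^k(j+kq).$$
It remains to put $q=t^{n-1}$.
\end{proof}

\section{Deformation complexes of split operads}
\label{sec:comp}

\subsection{Definitions}

\begin{defn}
An {\bf admissible datum} $(C,Z,O,\alpha)$ consists of the following.
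\begin{enumerate}
\item An operad $O$ which is the cobar construction of a finite type cooperad with zero differential, graded by a weight $w\geq0$. There is a constant $c\geq0$ such that the generators of $O$ of arity $k$ and weight $w$ have degree $k-2+cw$.
\item The weight zero part $Z$ of $O$.
\item A cooperad $C$ with $C(k)$ in degrees $\geq k-1$, and a morphism $\alpha:\Omega C\to Z$.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:adj}, the {\bf split datum} $(\Perm^*\ot C,\Su Z,\Su O,\Su\alpha)$ is again admissible. We fix an admissible datum for the rest of this section.

A {\bf bimodule} will mean an infinitesimal $Z$-bimodule. This is an $S$-module $F$ with partial compositions $f\circ_jz$ and $z\circ_jf$, for $f\in F$ and $z\in Z$, that obey the operad axioms. A right $Z$-module is regarded as a bimodule in which the operations of arity $\geq2$ act by zero on the left. For a bimodule $F$ and a right module $Y$, the product $F\cdot Y$ is a bimodule, with the left action on the factor $F$. Put
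$$\Def(F)=\prod_{k\geq1}\Hom_{S_k}(C(k),F(k)),$$
with the differential twisted by $\alpha$ through the two actions. This is an exact functor of $F$. The twisting terms raise the arity.

For a bimodule $F$, let $TF$ be spanned by the pairs $(f,i)$, where $i$ is an input of $f$, called the distinguished input. Both actions leave this input distinguished, except that
$$(f,i)\circ_iz=\sum_{l\text{ an input of }z}(f\circ_iz,l).$$
Then $TF$ is a bimodule. The functor $T$ is exact and
\begin{equation}
T(F\cdot Y)=TF\cdot Y\oplus F\cdot TY.
\label{eq:leib}
\end{equation}

Our modules are graded by a weight $w\geq0$ and by the exponent $s\in\{0,1\}$ of a formal variable $\tau$ of degree zero. We set $\tau^2=0$, that is, we discard the terms with $s\geq2$ in all products. The {\bf excess} of an element of arity $k$, degree $d$ and gradings $(w,s)$ is
$$k-1+cw+s-d.$$
It is additive under operadic composition. A tree in $O$ has excess equal to its number of vertices. Let $\ex(F)$ be the infimum of the excesses of the nonzero homogeneous classes in the \emph{homology} of $F$.

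\begin{defn}
A bimodule $F$ is {\bf null} if $\Def(F_{w,s})$ is acyclic for every homogeneous component $F_{w,s}$. A right module $Y$ with $Y(0)=0$ is {\bf negligible} if $I^j\cdot T^aY$ is null for all $j,a\geq0$.
\end{defn}

When a bimodule is called negligible, its left action is forgotten.

\subsection{Basic properties}

\begin{lemma}
\begin{enumerate}
\item Being null and being negligible are preserved by quasi-isomorphisms, shifts and direct summands. If either property holds for two terms of a short exact sequence, then it holds for the third.
\item Suppose that, for every $N$, $F$ has a finite filtration in which each quotient either is null (resp. negligible) or has $\ex\geq N$. Then $F$ is null (resp. negligible).
\item Let $Y$ be negligible and let $F$ be a bimodule of finite type. Then $F\cdot Y$ is null and negligible.
\end{enumerate}
\label{lem:null}
\end{lemma}
\begin{proof}
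The homology of $F_{w,s}(k)$ lies in degrees $\leq k-1+cw+s-\ex(F)$, and $C(k)$ lies in degrees $\geq k-1$. The arity filtration of $\Def$ is complete. Hence
\begin{equation}
H_d\Def(F_{w,s})=0\quad\text{for}\quad d>cw+s-\ex(F).
\label{eq:van}
\end{equation}
In particular an acyclic bimodule is null, and (1) follows by exactness.

For (2), fix $d,w,s$ and take $N>cw+s-d$. By Eq.~(\ref{eq:van}), no quotient of the filtration contributes to $H_d\Def(F_{w,s})$. The negligible case follows, since $I^j\cdot T^a(-)$ is exact and does not lower $\ex$.

For (3), let $F_{>j}$ be the sub-bimodule of arities $>j$. Then $\Def(F\cdot Y)$ is the limit of the tower of surjections $\Def((F/F_{>j})\cdot Y)$. To see that $F\cdot Y$ is null, we may thus assume that $F$ is concentrated in one arity $j$. In that case $F$ is quasi-isomorphic to a summand of a finite sum of copies of $I^j$ with shifted gradings, and the claim holds by definition. Applying this to the terms given by Eq.~(\ref{eq:leib}), with zero left action, shows that $F\cdot Y$ is negligible.
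\end{proof}

\subsection{The comparison theorem}
We regard $\Su O$ as a bimodule through $\sigma$, and $\Perm\ot\Su O$ as a bimodule through $\eta$.

\begin{theorem}
Let $(C,Z,O,\alpha)$ be an admissible datum for which $O$ is negligible.
\begin{enumerate}
\item The kernel $K$ of $\varepsilon:\Perm\ot\Su O\to\Su O$ is null.
\item The cone of $\eta:O\to\Perm\ot\Su O$ is null.
\item The module $\Su O$ is negligible for the split datum.
\end{enumerate}
\label{thm:comp}
\end{theorem}

\begin{proof}
We work in the symmetric monoidal category of right $Z$-modules, whose products and colimits are those of the underlying $S$-modules. A {\bf triple} $(G,M,\delta)$ consists of an $O$-algebra $G$, a $G$-module $M$ and a derivation $\delta:G\to M$ in this category.

\smallskip\noindent
\emph{Step 1. The first triple and the last.} Let
$$G_0=O,\qquad M_0=TO\oplus(TO)\tau,\qquad \delta_0(p)=\sum_i(p,i).$$
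If the right action is forgotten, then $G_0$ is the free $O$-algebra on $I$, and $M_0$ is the free $G_0$-module on $V=I\oplus I\tau$. Next let
$$G_*=\Su O\oplus(\Perm\ot\Su O)\tau.$$
As an $S$-module this is the free $\Su O$-algebra on $V$, the marked input being the one filled by $I\tau$. An element $z\in Z$ acts on the right by the substitutions
$$x\mapsto\sigma(z)(x_1,\dots,x_l),\qquad x\tau\mapsto\sum_iz_i(x_1,\dots,x_i\tau,\dots,x_l).$$
Substitutions commute with the algebra operations, so $(G_*,G_*^\rho,\id)$ is a triple. By Eq.~(\ref{eq:su}), the formulas
\begin{equation}
p\mapsto\sigma(p),\qquad (p,i)\mapsto p_i,\qquad (p,i)\tau\mapsto(u_i\ot p_i)\tau
\label{eq:phi}
\end{equation}
define a morphism of triples $(G_0,M_0,\delta_0)\to(G_*,G_*^\rho,\id)$.

In a triple under $(G_0,M_0,\delta_0)$, both $G$ and $M$ are bimodules: $z\circ_jf$ is obtained by applying $z$ to $f$ and to generators from $I\subset G_0$. We will show that the cones of $G_0\to G_*$ and $M_0\to G_*^\rho$ are null and negligible.

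\smallskip\noindent
\emph{Step 2. Adjoining primitives.} Given $(G_{i-1},M_{i-1},\delta_{i-1})$, factor $\delta_{i-1}$ through its mapping cylinder:
$$G_{i-1}\hookrightarrow N_i\xrightarrow{\ \simeq\ }M_{i-1}.$$
The quotient $Y_i=N_i/G_{i-1}$ is the cone of $\delta_{i-1}$. Let $G_i$ be the pushout of the $O$-algebras $G_{i-1}\leftarrow O\circ G_{i-1}\to O\circ N_i$, and let
$$M_i=U(G_i)\cdot_{U(G_{i-1})}M_{i-1}.$$
There is a unique derivation $\delta_i:G_i\to M_i$ that extends $N_i\to M_{i-1}$. The morphism to $(G_*,G_*^\rho,\id)$ extends to the new triple by means of $N_i\to M_{i-1}\to G_*$. Let $(G_\infty,M_\infty,\delta_\infty)$ be the colimit.

If the differentials and right actions are forgotten, then $N_i=G_{i-1}\oplus Y_i$, and so
$$G_i=O\circ(I\oplus Y_1\oplus\cdots\oplus Y_i),\qquad M_i=U(G_i)\cdot V.$$
By induction, $G_i$, $M_i$ and $Y_i$ are of finite type for $i<\infty$ and vanish in arity zero. The space $G_i$ is spanned by the monomials
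$$p(y_1,\dots,y_a,x_1,\dots,x_l),\qquad p\in O(a+l),$$
where each $y$ lies in some $Y_j$ and each $x$ lies in $I$. The space $M_i$ is spanned by the same monomials with one $x$ distinguished, and by their multiples by $\tau$.

The {\bf type} of a monomial is $(a_i,\dots,a_1)$, where $a_j$ counts its arguments from $Y_j$. Order the types lexicographically. On $y\in Y_j$, the differential and the right action are those of $Y_j$ up to an element of $G_{j-1}$, and replacing $y$ by such an element lowers the type. All other terms of the differential and of the two actions preserve the type. So the types filter $G_i$ and $M_i$ by sub-bimodules, finitely in each arity. The quotients of type zero are $G_0$ and $M_0$. In general the quotient of type $(a_i,\dots,a_1)$ is
\begin{equation}
\big(F_a\cdot Y_1^{a_1}\cdots Y_i^{a_i}\big)_{S_{a_1}\times\cdots\times S_{a_i}},\qquad a=a_1+\cdots+a_i.
\label{eq:layer}
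\end{equation}
For $G_i$, the bimodule $F_a$ is $\partial^aO$, given by $\partial^aO(l)=O(a+l)$. For $M_i$, it is $T\partial^aO\oplus(T\partial^aO)\tau$. By the K\"unneth formula, the quotient~(\ref{eq:layer}) satisfies
\begin{equation}
\ex\geq\sum_ja_j\ex(Y_j),
\label{eq:exl}
\end{equation}
and the bound improves by $1$ on the summand where $p$ has arity $\geq2$.

\smallskip\noindent
\emph{Step 3. We have $\ex(Y_i)\geq i$.} Only the underlying complexes matter here. The map $\delta_0:O\to TO$ is split injective: in arity $k$, forget the distinguished input and divide by $k$. It is bijective in arity one. The part of $TO$ in arities $\geq2$ has $\ex\geq1$, and so has $(TO)\tau$. Hence $\ex(Y_1)\geq1$.

Suppose $\ex(Y_j)\geq j$ for $j\leq i$. Since $\delta_i$ restricts to the quasi-isomorphism $N_i\to M_{i-1}$, the complex $Y_{i+1}$ is quasi-isomorphic to the cone of
$$\bar\delta:\bar G=G_i/N_i\longrightarrow\bar M=M_i/M_{i-1}.$$
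Both sides are spanned by monomials with $a_i\geq1$ and with $p$ of arity $\geq2$. Let $\Theta\subset\bar G$ and $\Theta'\subset\bar M$ be the subcomplexes where $a=1$. By Eq.~(\ref{eq:exl}) and its improvement,
$$\ex(\Theta')\geq i+1,\qquad \ex(\bar G/\Theta)\geq i+2,\qquad\ex(\bar M/\Theta')\geq i+2.$$
For $y\in Y_i$ the element $p(\delta_iy,x_1,\dots,x_l)$ lies in $M_{i-1}$. Therefore
$$\bar\delta\,p(y,x_1,\dots,x_l)=\sum_{b=1}^lp(y,x_1,\dots,\delta_0x_b,\dots,x_l).$$
As $l\geq1$, the map $\bar\delta:\Theta\to\Theta'$ is again split injective, by forgetting the distinguished $x$ and dividing by $l$. Hence $\ex(\bar M/\bar\delta\Theta)\geq i+1$, and $Y_{i+1}$ is quasi-isomorphic to the cone of $\bar G/\Theta\to\bar M/\bar\delta\Theta$. A suspension lowers the excess by one. Thus $\ex(Y_{i+1})\geq i+1$.

\smallskip\noindent
\emph{Step 4. The maps $G_\infty\to G_*$ and $M_\infty\to G_*^\rho$ are quasi-isomorphisms.} The cone of $\delta_\infty$ is the colimit of the $Y_i$, so it is acyclic by Step~3. By Lemma~\ref{lem:free}(1), the map $G_\infty\to G_*$ factors as
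$$G_\infty\xrightarrow{\ \simeq\ }M_\infty=U(G_\infty)\cdot V\longrightarrow U(G_*)\cdot V=G_*^\rho.$$
Suppose that it is a quasi-isomorphism in arities $<k$. Since $V$ lies in arity one, Lemma~\ref{lem:free}(2) shows that the second arrow is a quasi-isomorphism in arities $\leq k$. The claim follows by induction.

\smallskip\noindent
\emph{Step 5. The cones of $G_0\to G_*$ and $M_0\to G_*^\rho$ are null and negligible.} By hypothesis $G_0$ and $M_0$ are negligible, and hence so is $Y_1$. Suppose $Y_1,\dots,Y_i$ are negligible. By Lemma~\ref{lem:null}(3), each quotient~(\ref{eq:layer}) of nonzero type is null and negligible.

Fix $N$. By Step~3 and Eq.~(\ref{eq:exl}), only finitely many types give a quotient with $\ex<N$. Keep the terms of the filtration just below and at these types. The result is a finite filtration, and its other quotients have $\ex\geq N$ because the original filtration is finite in each arity. By Lemma~\ref{lem:null}(2), $G_i/G_0$ and $M_i/M_0$ are null and negligible. So $G_i$, $M_i$ and $Y_{i+1}$ are negligible, and the induction continues.

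Finally, $G_\infty/G_i$ and $M_\infty/M_i$ have $\ex\geq i+1$ by Step~3 and Eq.~(\ref{eq:exl}). By Lemma~\ref{lem:null}(2) again, $G_\infty/G_0$ and $M_\infty/M_0$ are null and negligible. Now apply Step~4.

\smallskip\noindent
\emph{Step 6. Proof of (1) and (2).} Call a map of bimodules an equivalence if its cone is null. Write $G_*^\rho=X_0\oplus X_1\tau$. As right modules, $X_0=\Su O$ and $X_1=\Perm\ot\Su O$. Their left actions are
$$z\circ_jf=z_j\circ_jf,\qquad z\circ_j(u_b\ot f)=(u_j\circ_ju_b)\ot(z_j\circ_jf).$$
By Step~5, the three maps $\sigma:O\to\Su O$, $TO\to X_0$ and $TO\to X_1$ of Eq.~(\ref{eq:phi}) are equivalences. The map $\varepsilon:X_1\to X_0$ is a surjection of bimodules, and its composite with the third map is the second. So its kernel is null.

This kernel is $K$ as a right module. The left action through $\eta$ differs from that of $X_1$ by
$$\sum_{i\neq j}(u_i\circ_ju_b)\ot(z_i\circ_jf).$$
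This expression does not depend on $b$, so the difference vanishes on $K$. Thus the two bimodule structures on $K$ agree, which proves (1). Hence $\varepsilon:\Perm\ot\Su O\to\Su O$ is an equivalence. Since $\varepsilon\eta=\sigma$ is one, so is $\eta$. This proves (2).

\smallskip\noindent
\emph{Step 7. Proof of (3).} By Step~5, the components $\Su O$ and $\Perm\ot\Su O$ of $G_*$ are negligible right $Z$-modules. For a $\Su Z$-bimodule $F$, the deformation complex relative to the split datum is $\Def(\Perm\ot F)$, where $Z$ acts through $\eta$. Take $F=I^j\cdot T^a\Su O$ and sort the terms by the factor that contains the mark. This gives an isomorphism of $Z$-bimodules with zero left action,
$$\Perm\ot F\cong\big(I^j\cdot T^a\Su O\big)^{\oplus j}\oplus I^j\cdot T^a(\Perm\ot\Su O).$$
The right hand side is null.
\end{proof}

\section{Morphisms of the dendriform discs operads}
\label{sec:main}

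\subsection{The main theorem}
Let $1\leq m\leq n\leq\infty$. Represent $E_m\to E_n$ by a morphism $f:O_m\to O_n$ that induces the standard map $P_m\to P_n$. Put $C=P_m^\vee$ and $O=O_n$. Let $Z$ be the weight zero part of $O$, and let $\alpha$ be the composite of $f$ with the projection $O\to Z$. This is an admissible datum. The hypothesis of Theorem~\ref{thm:comp} holds for it because Poisson algebras admit units, as we now show.

\begin{lemma}
For this datum, $O$ is negligible.
\label{lem:base}
\end{lemma}
\begin{proof}
Let $A=H_0(Z)$, which is $\As$ if $n=1$ and $\Com$ otherwise. Let $A^u$ be the operad of unital $A$-algebras. The right $Z$-module $T^aO$ is quasi-isomorphic to $T^aP_n$, on which $Z$ acts through $A$. The latter is the positive arity part of a right $A^u$-module $Y$. Indeed, apply $T^a$ to the unital version of $P_n$, with a unit inserted in a distinguished input giving zero. We must show that
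\begin{equation}
\Def(I^j\cdot T^aP_n)=\prod_{k\geq1}\Hom_{S_k}(C(j+k),Y(k))
\label{eq:base}
\end{equation}
is acyclic in each weight.

For an $A$-algebra $R$, let $B_C(R)=\bigoplus_{k\geq1}C(k)\ot_{S_k}R^{\ot k}$ be its bar construction as a $P_m$-algebra. Let $R$ be unital and let $W=\bfk^j$ have the zero product. We claim that
\begin{equation}
B_C(R\times W)\to B_C(W)
\label{eq:bar}
\end{equation}
is a quasi-isomorphism. For $m=1$, the two sides compute, up to a shift, the positive degree parts of $\Tor^{(R\times W)_+}(\bfk,\bfk)$ and $\Tor^{W_+}(\bfk,\bfk)$, where $+$ adjoins a unit. These agree because $(R\times W)_+\cong R\times W_+$ as unital algebras. For $m=\infty$, $B_C$ is the Harrison complex, which is a natural direct summand of the previous complex. For $2\leq m<\infty$ the brackets vanish, and $B_C$ is, up to shifts, the sum of the positive symmetric powers of the Harrison complex~\cite{GJ}. This proves the claim.

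The part of the kernel of~(\ref{eq:bar}) that is multilinear in the basis of $W$ is a direct summand of this kernel. Hence
$$L(R)=\bigoplus_{k\geq1}C(j+k)\ot_{S_k}R^{\ot k}$$
is acyclic for every unital $R$. Taking free algebras for $R$, we see that the complex of right $A^u$-modules
$$L=\bigoplus_{k\geq1}C(j+k)\ot_{S_k}(A^u)^k$$
is acyclic. The module $(A^u)^k$ represents evaluation in arity $k$, so it is projective. Thus $L$ is an acyclic complex of projectives which is bounded below, and it is contractible. The complex~(\ref{eq:base}) is $\Hom_{A^u}(L,Y)$, so it is contractible as well.
\end{proof}

We write $\Map_{/D}$ for the derived mapping space of operads over $D$. Deformation complexes of the $E_n$ are computed on the cofibrant models $D_n^{(0)}$.

\begin{theorem}
Let $1\leq m\leq n\leq\infty$ and $r\geq1$.
\begin{enumerate}
\item Splitting induces a quasi-isomorphism of dg Lie algebras
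$$\Def(E_m\to E_n)\longrightarrow\Def\big(D_m^{(r)}\to D_n^{(r)}\big).$$
\item If $n\geq2$, then splitting induces a weak equivalence
$$\Map_{/E_\infty}(E_m,E_n)\longrightarrow\Map_{/D_\infty^{(r)}}\big(D_m^{(r)},D_n^{(r)}\big).$$
\end{enumerate}
\label{thm:main}
\end{theorem}

The operads $E_\infty$ and $D_\infty$ have homology only in degree zero. So for $r=1$ the spaces in (2) are unions of components of $\Map(E_m,E_n)$ and $\Map(D_m,D_n)$. They consist of all the morphisms that induce the standard map on $H_0$.

\begin{proof}
By Lemma~\ref{lem:adj} we may use the models $\Su^rO_m$ and $\Su^rO_n$. By Lemma~\ref{lem:base} and Theorem~\ref{thm:comp}(3), Theorem~\ref{thm:comp} applies to every iterated splitting of our datum. It suffices to treat one splitting at a time. So let $(C,Z,O,\alpha)$ and $f:\Omega C\to O$ now denote any one of these iterates.

(1). The map $\Def(f)\to\Def(\eta f)$ of Eq.~(\ref{eq:comp}) preserves the complete descending filtrations by the weight of the target operads. On the associated graded only the weight zero part $\alpha$ of $f$ contributes to the twist. We obtain the weight components of
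$$\Def(O)\to\Def(\Perm\ot\Su O),$$
which are quasi-isomorphisms by Theorem~\ref{thm:comp}(2).

(2). The projection $O\to Z$ is a fibration that represents the map to the operad with $n=\infty$. It has a section, through which we view $\alpha$ as a morphism to $O$. Then $\Map_{/Z}(\Omega C,O)$ is the Maurer--Cartan space of the positive weight part of $\Def(\alpha)$. In the same way $\Map_{/\Su Z}(\Su\Omega C,\Su O)$ is that of the positive weight part of $\Def(\eta\alpha)$. (The tensor product with forms on simplices may be completed by arity or by weight. The two choices are quasi-isomorphic in each weight, and so give equivalent towers of fibrations.)

By~\cite[Theorem 1.1]{DR}, a morphism of complete filtered dg Lie algebras $L=F_1L\supset F_2L\supset\cdots$ which is a quasi-isomorphism on every $F_i$ induces a weak equivalence of Maurer--Cartan spaces. By Theorem~\ref{thm:comp}(2), this applies to the weight filtrations.
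\end{proof}

\subsection{Uniqueness}
We expect a dendriform analogue of $E_n$ to receive a map from $E_n$ and to have pre-Poisson homology. These two properties leave no choice.

\begin{theorem}
Let $2\leq n<\infty$ and let $h:O_n\to D$ be a morphism of operads. Suppose that there is an isomorphism $H(D)\cong\Su P_n$ under which $H(h)=\sigma$. Then $h=g\sigma$ for a quasi-isomorphism $g:\Su O_n\to D$. Thus $D\simeq D_n$ under $E_n$.
\label{thm:unique}
\end{theorem}
\begin{proof}
We first lift $h$ through $\varepsilon:\Perm\ot D\to D$. After replacing $D$ by its truncation, we may assume that it lies in degrees $\geq0$. Let $J=\ker\varepsilon$. Let $J_{\geq i}$ be the ideal formed by the cycles of $J$ of degree $i$ and all its elements of higher degree. Then $\Perm\ot D$ is the limit of the operads $Q_i=(\Perm\ot D)/J_{\geq i+1}$.

The map
$$Q_0\to(\Perm\ot H_0(D))\times_{H_0(D)}D$$
is a surjective quasi-isomorphism. The composite $O_n\to\Com\xrightarrow{\eta}\Perm\ot\Zinb$ and the morphism $h$ define a map from $O_n$ to the fibre product. It lifts to $Q_0$ since $O_n$ is cofibrant.

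For $i\geq1$ the kernel of $Q_i\to Q_{i-1}$ has square zero, vanishes in arity one, and maps quasi-isomorphically onto $H_i(J)$. The operad $O_n$ acts on $H_i(J)$ through $\Com$ and $\eta$. So the obstruction to lifting from $Q_{i-1}$ to $Q_i$ is a homology class of $\Def(H_i(J))$, for the datum with $m=n$. By Proposition~\ref{pp:hom}, the bimodule $H_i(J)$ is either zero or quasi-isomorphic to a weight component of the kernel $K$ in Theorem~\ref{thm:comp}(1). It is therefore null, and all the obstructions vanish. We obtain $\tilde h:O_n\to\Perm\ot D$ with $\varepsilon\tilde h=h$.

The morphisms $H(\tilde h)$ and $\eta$ from $P_n$ to $\Perm\ot\Su P_n$ agree on the product. Their difference on the bracket is then a cycle of $\Def(H_{n-1}(J))$ supported in arity two. This cycle is a boundary. But boundaries vanish in arity two, since $J(1)=0$ and both $P_n^\vee$ and $H(J)$ have zero differential. So $H(\tilde h)=\eta$.

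Let $g:\Su O_n\to D$ be adjoint to $\tilde h$. Then $g\sigma=h$. On homology, $g$ is the identity on the binary operations of $\Su P_n$, and these generate it. Hence $g$ is a quasi-isomorphism.
\end{proof}

\subsection{Applications}

\subsubsection{The Grothendieck--Teichm\"uller group}
Let $\Der$ denote the dg Lie algebra of derivations of a minimal model. Every operad has the derivation that multiplies arity $k$ by $k-1$. Willwacher~\cite[Theorem 1.2]{Wi} proved that the quotient of $H_0\Der(E_2)$ by this derivation is the Grothendieck--Teichm\"uller Lie algebra $\grt=\grt_1\rtimes\bfk$.

\begin{coro}
For all $n$ and $r$, splitting is a quasi-isomorphism of dg Lie algebras $\Der(E_n)\to\Der(D_n^{(r)})$. In particular, $H_0\Der(D_2^{(r)})$ modulo the arity derivation is $\grt$. The group of homotopy classes of self-equivalences of $D_2$ that are the identity on $H_0(D_2)=\Zinb$ is the Grothendieck--Teichm\"uller group $\mathrm{GRT}(\bfk)=\exp(\grt_1)\rtimes\bfk^\times$.
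\end{coro}
\begin{proof}
A derivation $\theta$ of $O$ induces the derivation $p_i\mapsto\theta(p)_i$ of $\Su O$, and this respects commutators. Up to a shift, this map is the part in arities $\geq2$ of Eq.~(\ref{eq:comp}) for $f=\id$. In arity one that map is bijective. So the first two claims follow from Theorem~\ref{thm:main}(1).

By Theorem~\ref{thm:main}(2), the group in the last claim is isomorphic to the corresponding group for $E_2$. An automorphism of $O_2$ that is the identity on $H_0$ is a rescaling of the bracket composed with the exponential of a derivation that raises the weight. Its homotopy classes are thus obtained by integrating Willwacher's theorem, as explained in~\cite{Wi}.
\end{proof}

\subsubsection{Relative formality}
A morphism of operads is {\bf formal} if it is connected to the morphism that it induces on homology by a zigzag of quasi-isomorphisms of arrows. Turchin and Willwacher~\cite[Theorem 1]{TW} proved that, over $\mathbb R$, the map $E_m\to E_n$ is formal for $n-m\geq2$ and is not formal for $n-m=1$.

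\begin{coro}
Let $\bfk=\mathbb R$ and $1\leq m<n<\infty$. Then $D_m\to D_n$ is formal if and only if $n-m\geq2$.
\end{coro}
\begin{proof}
Let $f,\alpha:O_m\to O_n$ be as above. Both $\alpha$ and $\Su\alpha$ are formal: they commute with the quasi-isomorphisms to the homology operads given by Propositions~\ref{pp:ends} and~\ref{pp:hom}. If $f$ is formal, then it is quasi-isomorphic to $\alpha$, and so $\Su f$ is formal.

Conversely, let $\Su f$ be formal. It induces the same map on homology as $\Su\alpha$, since the two agree on binary operations. So $\Su f$ is homotopic to $a(\Su\alpha)b$ for self-equivalences $a$ and $b$. Composing the zigzag with an automorphism of the homology morphism, we may assume that $a$ and $b$ induce the identity on homology. By Theorem~\ref{thm:main}(2), they are homotopic to the splittings of self-equivalences $a'$ and $b'$ that are the identity on $H_0$. (If $m=1$, then $b$ is homotopic to the identity, since $D_1\simeq\Dend$.) By the same theorem $f$ is homotopic to $a'\alpha b'$. Hence $f$ is formal and $n-m\geq2$.
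\end{proof}

\subsubsection{Quadri-algebras, octo-algebras and higher powers}
Finally we return to the operads at the two ends of the sequence.

\begin{coro}
The identity morphisms of $\Zinb$ and of all the powers $\Dend^{\square r}$ have acyclic deformation complexes. In particular, the operads of dendriform algebras, quadri-algebras and octo-algebras have no nontrivial formal deformations, and up to homotopy their only derivations are the multiples of the arity derivation.
\end{coro}
\begin{proof}
The deformation complexes of the identities of $\As$ and $\Com$ are acyclic~\cite{Ma}. Apply Proposition~\ref{pp:ends} and Theorem~\ref{thm:main}(1), with $m=n=1$ and with $m=n=\infty$.
\end{proof}

\end{document}
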